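\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\uAut}{\underline{\operatorname{Aut}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{void}[subsubsection]{}
\newtheorem{untitledsubsection}[subsection]{}
\newenvironment{sect}{\begin{untitledsubsection}\bfseries}{\end{untitledsubsection}}
\numberwithin{equation}{section}

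\title[Tannakian reconstruction by twisting]{Tannakian reconstruction by twisting the regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhao's criteria for Tannakian reconstruction of a reductive group scheme, with no appeal to geometric reductivity. The argument also computes the Tannaka group scheme over every affine base.
\end{abstract}

\maketitle

\section{Introduction}

The point of this note is that the regular representation of a Chevalley group over $\Z$ supplies all the vector bundles needed for Tannakian reconstruction.

Fix an affine scheme $S=\Spec(R)$ and a flat affine group scheme $G\to S$. By a \emph{$G$-module} we mean an $\cO_G$-comodule, and by a \emph{$G$-vector bundle} a $G$-module which is finite projective over $R$. These form categories $\QCoh(S)^G\supset\Vect(S)^G$. The points of $G$ act by tensor automorphisms on the forgetful functor $\omega:\Vect(S)^G\to\Vect(S)$, which gives a morphism of presheaves on affine $S$-schemes:
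\begin{equation}
\label{eq-unit}
G\to\uAut^{\otimes}(\omega).
\end{equation}

\begin{sect}
Results and earlier work
\end{sect}

\begin{void}
Let $G$ be reductive. Zhao \cite[Theorem 2.0.1]{Zhao} proved that \eqref{eq-unit} is an isomorphism exactly when the radical $\Rad(G)$ is isotrivial, and that this is also equivalent to the strong resolution property and to linearity. We reprove the full statement as Theorem \ref{thm-criteria}.

For $S$ connected and Noetherian, he also identified $\uAut^{\otimes}(\omega)$ with a central quotient $G^f$ of $G$ \cite[Theorem 3.2.3]{Zhao}. Theorem \ref{thm-tannaka} recovers this without the Noetherian hypothesis, as a case of a formula valid for every affine $S$.
\end{void}

\begin{void}
The proof of the criteria in \cite{Zhao} has two substantial inputs. One is Gille's theorem \cite[Theorem 4.1]{Gille} that $G$ is linear if and only if $\Rad(G)$ is isotrivial, which uses Demazure's classification of reductive group schemes. The other, needed to pass from linearity to resolutions, is the affineness of $\GL_{n,S}/G$ \cite[Theorems 9.4.1 and 9.7.5]{Alper}. It rests on geometric reductivity, that is, on the work of Haboush and Seshadri.

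We quote neither result. Gille produces one faithful representation of $G$ by twisting a representation defined over $\Z$. We apply his twist to \emph{all} the stable finite-rank submodules of the regular representation at once. Over a finite \'etale cover, this writes $\cO_G$ as a filtered colimit of $G$-vector bundles, and resolution, reconstruction and linearity then follow formally. Thus the construction behind the first input already does the work of the second. Beyond descent, we use only the structure theory recalled in \S\ref{void-structure}, \S\ref{void-characters} and \S\ref{void-quotients}. The coends and the enlarged fundamental group of \cite{Zhao} are not needed either.
\end{void}

\begin{void}
The individual tools are known. The group $H$ of \S\ref{void-structure}, the passage to a finite cover and the use of a semidirect product over $\Z$ all occur in Gille's proof. He credits earlier forms of the linearity statement to Raynaud, Thomason and Margaux \cite{Margaux}. Over a Noetherian base, the passage from isotriviality to resolutions is due to Thomason \cite[Theorem 2.18]{Thomason}. I rely on \cite{Gille} and \cite{Zhao} for the contents of that paper, and claim no priority for the idea of descending from the split form.

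Local finiteness over $\Z$ is taken from Serre \cite[\S1.5]{Serre}, and Lemma \ref{lem-adams} from Hovey \cite[\S1.4]{Hovey}. The implications of \S\ref{sect-formal} are known in greater generality from Sch\"appi \cite[Corollary 7.5.2]{Schappi}. Our proof of them is the classical one over a field \cite[Chapters 4 and 9]{Milne}, combined with the kernel argument of \cite[Proposition 2.1.2(a)]{Zhao}. Lemma \ref{lem-weights} is a variant of Grothendieck's result that linear tori are isotrivial \cite[XI, 4.6]{SGA3}; compare \cite[\S3]{Gille} and \cite[Lemma 3.1.4]{Zhao}. We include proofs of each of these tools.
\end{void}

\begin{void}
Section \ref{sect-criteria} treats the criteria, and Section \ref{sect-tannaka} deduces the formula for $\uAut^{\otimes}(\omega)$.
\end{void}

\section{The four criteria}
\label{sect-criteria}

Write $A=\cO_G$, with counit $\epsilon:A\to R$. It is a $G$-module under right translation, $(ga)(x)=a(xg)$. Formulas of this kind refer to points with values in arbitrary algebras. We call a torus \emph{split} if it is a power of $\mathbb G_m$ on each piece of a finite open partition of the base, so that its rank may vary. It is \emph{isotrivial} if it becomes split after a finite \'etale surjective base change.

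\begin{thm}
\label{thm-criteria}
For a reductive group scheme $G$ over an affine scheme $S$, each of these conditions implies the others:
\begin{enumerate}
\item \textnormal{(strong resolution)} every $G$-module is a quotient of a direct sum of $G$-vector bundles;
\item \textnormal{(reconstruction)} the morphism \eqref{eq-unit} is an isomorphism;
\item \textnormal{(linearity)} $G$ is a closed subgroup scheme of some $\GL_{n,S}$;
\item the torus $\Rad(G)$ is isotrivial.
\end{enumerate}
\end{thm}

The main step is (4) $\Rightarrow$ (1), carried out in \S\ref{sect-twisting}. We show in \S\ref{sect-formal} that (1) implies both (2) and (3), and in \S\ref{sect-weights} that either of these implies (4).

We use (1) in the following equivalent form: each element of a $G$-module $M$ lies in the image of an equivariant map $V\to M$ with $V\in\Vect(S)^G$. By taking direct sums, the same then holds for each finite subset of $M$.

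\begin{sect}
\label{sect-twisting}
(4) $\Rightarrow$ (1)
\end{sect}

\begin{lem}
\label{lem-adams}
Let $G\to S$ be flat and affine. If $A$ is a filtered colimit of $G$-vector bundles, then \textnormal{(1)} holds.
\end{lem}
\begin{proof}
Write $A=\colim V_i$, and let $m$ be an element of a $G$-module $M$. The function $x\mapsto x^{-1}m$ is an element of $M\otimes_RA$. It is invariant for the diagonal action, since $g(xg)^{-1}m=x^{-1}m$. Invariants commute with filtered colimits, so this function comes from an element of
$$
(M\otimes_RV_i)^G=\Hom_G(V_i^{\vee},M)
$$
for some $i$. The resulting map $V_i^\vee\to M$ sends the functional $V_i\to A\xrightarrow{\epsilon}R$ to the value of the function at $x=1$, which is $m$.
\end{proof}

\begin{void}
Let $H$ be a flat affine group scheme over $\Z$, and $P$ an \'etale locally trivial $H$-torsor over $S$. For an $H$-module $N$ over $\Z$, the transition functions of $P$ glue the sheaves $N\otimes_{\Z}\cO_U$ on a trivializing cover to an $R$-module ${}^PN$. The functor $N\mapsto{}^PN$ is symmetric monoidal, preserves colimits, and takes finite free $\Z$-modules to vector bundles. Indeed, all three assertions can be checked where $P$ is trivial.

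Suppose that $H$ acts by group automorphisms on a flat affine group scheme $G_0$ over $\Z$. Then $\cO_{G_0}$ is a Hopf algebra in $H$-modules, and the \emph{twist} of $G_0$ by $P$ is the $S$-group scheme ${}^PG_0=\Spec({}^P\cO_{G_0})$.
\end{void}

\begin{prop}
\label{prop-twist}
The group scheme $G={}^PG_0$ satisfies \textnormal{(1)}.
\end{prop}
\begin{proof}
The flat affine $\Z$-group scheme $E=G_0\rtimes H$ acts on $N=\cO_{G_0}$ by
$$
((g,h)a)(x)=a(h^{-1}(xg)).
$$
Let $\rho:N\to N\otimes\cO_E$ be the coaction. Given $a\in N$, choose a finitely generated subgroup $N_0\subset N$ with $\rho(a)\in N_0\otimes\cO_E$. The map $\rho$ is equivariant when $E$ acts only on the second factor of its target, and $E$ is flat. Hence $\rho^{-1}(N_0\otimes\cO_E)$ is an $E$-submodule containing $a$. Applying the counit shows that it lies in $N_0$. So $N$ is the filtered union of $E$-submodules $N_i$ which are finitely generated over $\Z$. They are free, since $N$ is torsion-free.

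The relation $hgh^{-1}=h(g)$ in $E$ says that the coaction $N_i\to N_i\otimes\cO_{G_0}$ is $H$-equivariant. Twisting it by $P$ makes ${}^PN_i$ a $G$-vector bundle, and gives an isomorphism of $G$-modules:
$$
A={}^PN\cong\colim_i{}^PN_i.
$$
Now apply Lemma \ref{lem-adams}.
\end{proof}

\begin{void}
\label{void-structure}
We recall two facts from the classification of reductive group schemes.
\begin{enumerate}[(a)]
\item On each piece of a finite open partition of $S$, a reductive $S$-group scheme is \'etale locally isomorphic to the base change of a fixed split reductive group scheme $G_0$ over $\Z$ (\cite[XXII, \S2; XXIII, \S5; XXV, \S1]{SGA3}).
\item A pinning of $G_0$ identifies $\uAut(G_0)$ with $G_0^{\mathrm{ad}}\rtimes\Theta$, where $\Theta$ is the constant group of automorphisms of the based root datum (\cite[XXIV, 1.3]{SGA3}, \cite[Theorem 7.1.9]{Conrad}).
\end{enumerate}

Restriction to $\Rad(G_0)\cong\mathbb G_m^r$ defines a homomorphism to a constant group:
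\begin{equation}
\label{eq-restriction}
\uAut(G_0)\to\GL_r(\Z).
\end{equation}
It factors through $\Theta$, so its kernel is $H=G_0^{\mathrm{ad}}\rtimes F$ for a subgroup $F\subset\Theta$. The simple coroots and the cocharacters of $\Rad(G_0)$ together span the rational cocharacter space of the root datum. Therefore $F$ permutes the simple coroots faithfully, and is finite. In particular, \emph{$H$ is flat and affine over $\Z$}.
\end{void}

\begin{proof}[Proof of \textnormal{(4)} $\Rightarrow$ \textnormal{(1)}]
Condition (1) can be checked on the pieces of a finite open partition of $S$. It can also be checked over a finite \'etale cover $\Spec(R')\to S$. Indeed, restriction of scalars takes $G_{R'}$-vector bundles to $G$-vector bundles, and the trace $R'\to R$, being surjective, exhibits any $G$-module $M$ as a quotient of $M\otimes_RR'$. We may thus assume that $G$ is an \'etale form of $G_0$ as in (a), and fix an isomorphism $\Rad(G)\cong\mathbb G_{m,S}^r$.

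For $\gamma\in\GL_r(\Z)$, let $P_\gamma$ be the sheaf of isomorphisms $G_{0,S}\to G$ which induce $\gamma$ on radicals. Every point of $S$ has an \'etale neighborhood $U$ over which some $P_\delta$ has a section. This section identifies each $P_\gamma|_U$ with the base change of the fiber of \eqref{eq-restriction} over $\delta^{-1}\gamma$. That fiber is either empty or a coset $\theta H$ with $\theta\in\Theta$. Hence the locus where $P_\gamma$ has nonempty stalks is open and closed in $S$, and $P_\gamma$ is an \'etale locally trivial $H$-torsor over it.

These loci cover the quasi-compact scheme $S$. After one more finite partition, some $P=P_\gamma$ is therefore an $H$-torsor over all of $S$. Its local sections glue to an isomorphism ${}^PG_0\cong G$, and Proposition \ref{prop-twist} applies.
\end{proof}

\begin{rem}
Isotriviality serves only to replace $\uAut(G_0)$ by the affine group $H$. For $G_0=\mathbb G_m^2$, the full automorphism group $\GL_2(\Z)$ moves every nonconstant monomial in $\cO_{G_0}$ through an infinite orbit, so the stable submodules of finite rank do not exhaust $\cO_{G_0}$.
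\end{rem}

\begin{sect}
\label{sect-formal}
(1) $\Rightarrow$ (2) and (1) $\Rightarrow$ (3)
\end{sect}

\begin{void}
For $V\in\Vect(S)^G$ and $\varphi\in V^\vee$, taking matrix coefficients gives an equivariant map:
$$
c_\varphi:V\to A,\qquad c_\varphi(v)(x)=\varphi(xv).
$$
It satisfies $\epsilon c_\varphi=\varphi$. Every equivariant $f:V\to A$ is of this form, because $f(v)(x)=\epsilon(xf(v))=(\epsilon f)(xv)$.
\end{void}

\begin{proof}[Proof of \textnormal{(1)} $\Rightarrow$ \textnormal{(2)}]
Let $R'$ be an $R$-algebra and $\eta\in\uAut^\otimes(\omega)(R')$. We denote a linear map and its extension to $R'$ by the same letter. For an arbitrary $G$-module $M$, define an $R'$-linear endomorphism $\eta_M$ of $M\otimes_RR'$ by the rule:
\begin{equation}
\label{eq-extension}
\eta_M(f(v))=f(\eta_V(v)),\qquad V\in\Vect(S)^G,\quad f\in\Hom_G(V,M),\quad v\in V.
\end{equation}
By (1), every element of $M$ has the form $f(v)$. Using direct sums, we see that the rule is well defined and linear provided that $f(v)=0$ implies $f(\eta_V(v))=0$. Now $\Ker(f)$ is a $G$-module since $G$ is flat. If $f(v)=0$, then (1) gives $v=u(w)$ for a morphism $u:W\to V$ of $G$-vector bundles with $fu=0$. So $f(\eta_V(v))=fu(\eta_W(w))=0$, as required.

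By \eqref{eq-extension}, the maps $\eta_M$ extend $\eta$, are natural in $M$, and respect tensor products. The unit and the multiplication of $A$ are equivariant, so $\eta_A$ is an $R'$-algebra homomorphism. Thus $g=\epsilon\eta_A$ is a point of $G(R')$. For $V\in\Vect(S)^G$, $v\in V$ and $\varphi\in V^\vee$, naturality gives:
$$
\varphi(\eta_V(v))=\epsilon c_\varphi\eta_V(v)=\epsilon\eta_Ac_\varphi(v)=\varphi(gv).
$$
Hence $g$ induces $\eta$. If $g'\in G(R')$ also induces $\eta$, then \eqref{eq-extension} shows that $\eta_A$ is right translation by $g'$, and so $g'=\epsilon\eta_A=g$.
\end{proof}

\begin{proof}[Proof of \textnormal{(1)} $\Rightarrow$ \textnormal{(3)}]
Choose a $G$-vector bundle $V$ and an equivariant map $V\to A$ whose image contains a finite set of algebra generators. After adding a summand with trivial action, we may assume $V\cong R^n$. The generators are matrix coefficients of $V$, so $\cO_{\GL_{n,S}}\to A$ is surjective.
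\end{proof}

\begin{sect}
\label{sect-weights}
(2) $\Rightarrow$ (4) and (3) $\Rightarrow$ (4)
\end{sect}

\begin{void}
\label{void-characters}
Taking characters is an exact anti-equivalence from finitely presented $S$-groups of multiplicative type to locally constant \'etale sheaves of finitely generated abelian groups (\cite[VIII; X, 4.5]{SGA3}, \cite[Appendix B]{Conrad}). Denote its inverse by $D$. We call the sheaves corresponding to tori \emph{lattices}, and call a lattice $Y$ isotrivial if $D(Y)$ is. A morphism of lattices is \'etale locally a constant matrix, so its kernel, image and cokernel are locally constant.

We shall use the following criterion: \emph{a lattice is isotrivial if and only if it is generated by finitely many global sections over some finite \'etale cover.} Necessity is clear. For sufficiency, consider a surjection $\Z^n\to Y$ over such a cover. The stalk of its kernel, as a subgroup of $\Z^n$, is a locally constant function on the cover. Where this function has the value $L$, the sheaf $Y$ is the constant sheaf $\Z^n/L$.
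\end{void}

\begin{lem}
\label{lem-weights}
Let $T=D(X)$ be a torus over $S$ and $V$ a $T$-vector bundle. Then the kernel of $T\to\GL(V)$ is $D(X/Y)$ for an isotrivial sublattice $Y\subset X$.
\end{lem}
\begin{proof}
Let $\Omega\subset X$ be the subsheaf of those characters whose weight space in $V$ is nonzero in every geometric fiber, and let $Y$ be the subsheaf of groups it generates.

\'Etale locally, $X$ is constant and $V=\bigoplus_\lambda V_\lambda$ is a finite sum of weight spaces (\cite[I, 4.7.3]{SGA3}), each of constant rank. There $\Omega$ is the constant sheaf on the finite set $\{\lambda\mid V_\lambda\neq0\}$. This description shows that $Y$ is a lattice, that the kernel in question is $D(X/Y)$, and that $\Omega$ is represented by a finite \'etale $S$-scheme. Over a finite \'etale cover which splits $\Omega$, the lattice $Y$ is generated by finitely many global sections. So $Y$ is isotrivial.
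\end{proof}

\begin{proof}[Proof of \textnormal{(2)} $\Rightarrow$ \textnormal{(4)} and \textnormal{(3)} $\Rightarrow$ \textnormal{(4)}]
It suffices to find $V\in\Vect(S)^G$ such that $G\to\GL(V)$ has trivial kernel. Indeed, Lemma \ref{lem-weights} applied to $T=\Rad(G)$ then gives $X=Y$. Under (3), such a $V$ is given.

Assume (2), and let $I_V\subset A$ be the ideal defining the kernel of $G\to\GL(V)$. The injectivity of \eqref{eq-unit} means that $\sum_VI_V=\Ker(\epsilon)$. This ideal is finitely generated because $A$ is of finite type, and $I_{V\oplus W}=I_V+I_W$. Hence $I_V=\Ker(\epsilon)$ for some $V$. This completes the proof of Theorem \ref{thm-criteria}.
\end{proof}

\section{The Tannaka group scheme over an affine base}
\label{sect-tannaka}

In this section $G$ is reductive, and $T=D(X)$ denotes its radical. The affine scheme $S$ remains arbitrary.

\begin{sect}
Isotrivial quotients of the radical
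\end{sect}

\begin{void}
\label{void-maximal}
Let $\mathcal I$ be the set of isotrivial sublattices of $X$, ordered by inclusion. By the criterion of \S\ref{void-characters}, it is closed under finite sums, hence directed, and it contains the image of any morphism from an isotrivial lattice to $X$.

Suppose that $S$ is connected. An inclusion of lattices has locally constant cokernel, so it is an equality as soon as it is one on a single geometric stalk. Ascending chains in $\mathcal I$ therefore stabilize, and $\mathcal I$ has a largest element $X^f$. Every homomorphism from $T$ to an isotrivial torus factors uniquely through $T^f=D(X^f)$. For Noetherian $S$, this universal property identifies $T^f$ with the maximal isotrivial quotient of \cite[\S3.1]{Zhao}.
\end{void}

\begin{void}
\label{void-quotients}
The fppf quotient of a reductive group scheme by a central closed subgroup of multiplicative type is a reductive group scheme (\cite[Corollary 3.3.5]{Conrad}). For $Y\in\mathcal I$, we may thus form:
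$$
G_Y=G/D(X/Y).
$$
It contains $D(Y)$ as a central torus, with semisimple quotient $G/T$. Hence $\Rad(G_Y)=D(Y)$, which is isotrivial. For connected $S$ we put $G^f=G_{X^f}$; this is the push-out of $G$ along $T\to T^f$.
\end{void}

\begin{sect}
Computation of $\uAut^\otimes(\omega)$
\end{sect}

\begin{thm}
\label{thm-tannaka}
For any reductive group scheme $G$ over an affine scheme $S$, the morphism \eqref{eq-unit} is canonically identified with the morphism of affine group schemes:
$$
G\to\lim_{Y\in\mathcal I}G_Y.
$$
In particular, $\uAut^\otimes(\omega)\cong G^f$ under $G$ whenever $S$ is connected.
\end{thm}
\begin{proof}
The category $\Vect(S)^{G_Y}$ is the full tensor subcategory of $\Vect(S)^G$ consisting of the objects on which $D(X/Y)$ acts trivially. Let $\omega_Y$ be the restriction of $\omega$ to it. By Lemma \ref{lem-weights}, $\Vect(S)^G$ is the directed union of these subcategories. Applying Theorem \ref{thm-criteria} to each $G_Y$, we obtain isomorphisms compatible with the maps from $G$:
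$$
\uAut^\otimes(\omega)\cong\lim_{Y\in\mathcal I}\uAut^\otimes(\omega_Y)\cong\lim_{Y\in\mathcal I}G_Y.
$$
If $S$ is connected, then $X^f$ is the largest element of $\mathcal I$ by \S\ref{void-maximal}, and the limit is $G^f$.
\end{proof}

\end{document}
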